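\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\cH}{\mathcal H}
\newcommand{\E}{\mathbb E}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\depth}{depth}

\title{On the cost of fair clusterings without additive violation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In fair clustering, the share of every protected class in every cluster has to lie in a given interval. The known polynomial-time constant-factor approximations for this model violate the intervals by an additive number of points. They may therefore remove a small class from a cluster completely.

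We replace the additive violation by an arbitrarily small multiplicative one. For fair $k$-median, $k$-means and facility location, we give a deterministic polynomial-time $\poly(\kappa/\eps)$-approximation in which every share is within a factor $1\pm\eps$ of its interval. Here $\kappa$ is the smallest upper bound divided by the smallest lower bound, which is a small constant in the standard parametrization. The number of classes and their frequencies are arbitrary. In particular, we compute a clustering that obeys the $80\%$-rule exactly, at a constant times the cost of the best clustering that obeys the $81\%$-rule. For $k$-center and $k$-supplier we obtain the factor $O(1/\eps)$ for all positive lower bounds.

Some slack is unavoidable: for $k$-median, the factor $(1/\eps)^{1-\zeta}$ is NP-hard to achieve for every $\zeta>0$, even when $\kappa=5/4$.
\end{abstract}

\section{Introduction}

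A city wants each of its schools to mirror the population. Sixty percent of the pupils speak the majority language, and forty other languages are spoken by one percent each. The council decides that the share of a language in a school must be between $0.8$ and $1/0.8$ times its share in the city. Subject to this \emph{$80\%$-rule}, the pupils should travel as little as possible.

This is an instance of \emph{fair clustering}, introduced by Chierichetti et al.~\cite{CKLV17} and extended to many colors by Bercea et al.~\cite{BGK19} and Bera et al.~\cite{BCFN19}. Every point has a color $h$, and the share of $h$ in every cluster must lie in $[\ell_h,u_h]$. The algorithms in~\cite{BGK19,BCFN19} solve an LP and round it. They achieve constant factors for all classical objectives, but the output is only \emph{essentially fair}: every color count may differ by one from that of a fair fractional cluster.

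In our example, a fractional school with fifty pupils contains half a pupil of each minority. After rounding, twenty of the forty minorities may be missing, and the other twenty may have twice their share. So the additive guarantee is weakest for exactly the classes that the constraint is meant to protect. It is natural to ask for a guarantee on the shares themselves. We call a cluster $C$ \emph{$\eps$-fair} if, for every color $h$,
\[
(1-\eps)\,\ell_h\,|C|\ \le\ |\{j\in C: j\text{ has color }h\}|\ \le\ (1+\eps)\,u_h\,|C| .
\]
We assume throughout that all lower bounds are positive. A nonempty $\eps$-fair cluster then contains every color. Put
\[
\kappa:=\frac{\min_h u_h}{\min_h \ell_h}.
\]
The usual choice of bounds is $\ell_h=\beta r_h$ and $u_h=\min\{1,r_h/\beta\}$, where $r_h$ is the global share of $h$. We call this the \emph{$\beta$-rule}. It has $\kappa\le\beta^{-2}$, however many colors there are and however rare they are.

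Our main result works with an arbitrary given set of centers.

\begin{theorem}\label{thm:main}
Let the connection cost be the sum of the distances or the sum of the squared distances, and let $\OPT$ be the smallest connection cost of a fair clustering with any number of centers. Given $\eps\in(0,1)$ and a set $S$ of centers with unconstrained connection cost $\cost(S)$, a deterministic polynomial-time algorithm computes an assignment to $S$ in which every cluster is $\eps$-fair and whose connection cost is at most $\poly(\kappa/\eps)\cdot(\OPT+\cost(S))$.
\end{theorem}

Take $S$ from a constant-factor approximation for the unconstrained problem, for instance~\cite{JV01}. For the second statement below, run the algorithm on the bounds of the $81\%$-rule with $\eps=1/100$.

\begin{corollary}
Fair $k$-median, $k$-means and facility location have $\eps$-fair $\poly(\kappa/\eps)$-approximations. In particular, for each of them we can compute a clustering that obeys the $80\%$-rule without any violation and costs at most an absolute constant times the optimum under the $81\%$-rule.
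\end{corollary}

The radius objectives are much easier and need no bound on $\kappa$.

\begin{theorem}\label{thm:center}
Fair $k$-center and $k$-supplier have $\eps$-fair $O(1/\eps)$-approximations.
\end{theorem}

For $k$-median, the slack cannot be removed, and a polynomial dependence on $1/\eps$ is necessary.

\begin{theorem}\label{thm:hard}
Let $\zeta>0$, and consider fair $k$-median on $n$ points with $\ell_h=0.8u_h$ for all $h$. It is NP-hard to find an $\eps$-fair clustering within a factor $(1/\eps)^{1-\zeta}$ of the fair optimum, where $1/\eps\le n$ is part of the input. It is NP-hard to find a fair clustering within a factor $n^{1/2-\zeta}$.
\end{theorem}

Theorem~\ref{thm:main} is a bicriteria result, and its constants are large. We do not cover lower bounds equal to zero, we do not know whether the dependence on $\kappa$ is needed, and we do not address true approximations for a fixed number of colors.

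The algorithm rests on the following picture. Rounding does no harm to a cluster that is about $1/\eps$ times larger than the smallest possible fair cluster, so we would like to merge clusters until they have this size. For isolated sets of points, this is too expensive. We strengthen the LP by integer quotas for such sets. The LP can then still exceed each quota by a tiny amount, and these amounts must be removed for all colors at once. Merging a few sets creates room for them, but this room may be far away, and the LP does not visibly pay for the distance. Our key lemma (Lemma~\ref{lem:rare}) uses the integrality of flows to show that it does: after a rerouting that at most doubles the flow on every arc, the remaining excess can afford the trip.

Section~\ref{sec:main} proves Theorem~\ref{thm:main}, Section~\ref{sec:center} proves Theorem~\ref{thm:center}, and Section~\ref{sec:hard} proves Theorem~\ref{thm:hard}.

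\paragraph*{Additional related work}
Without any violation, constant factors are known in special cases, for example for $k$-center with exact preservation of ratios~\cite{RS18,BGK19} and for color classes of equal size~\cite{BFLS20}. For general intervals and $g$ colors, Dai, Makarychev and Vakilian~\cite{DMV22} obtain an $O(\log k)$-approximation for $k$-median in time $n^{O(g)}$. Bandyapadhyay, Fomin and Simonov~\cite{BFS24} obtain constant factors in time exponential in $k$. Cheng et al.~\cite{CMSD26} recently improved the factor for Euclidean $k$-means with additive violation.

The closest guarantee on shares is due to Esmaeili et al.~\cite{EBSD21}. Their error is an additive term of order $1/L$, where $L$ is the smallest cluster size that is possible within the cost bound. This says nothing about colors whose share is below $1/L$. For the different model of pairwise fairness, Vakilian~\cite{V26} gives violation-free factors $O(\log k)$ for $k$-median and $O(k\log k)$ for $k$-means. He also works with integer windows that add up along a hierarchy.

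We use several known techniques. Strengthening an LP on components of a minimum spanning tree comes from capacitated $k$-median with $(1+\eps)$-violation~\cite{BRU16,DL16}. Our greedy choices of far-apart centers are the filtering of~\cite{CGTS02}, and gathering a minimum mass at every center goes back to~\cite{GMM00,KM00}. The final rounding is taken from~\cite{BGK19}.

\subsection*{Preliminaries}

\paragraph*{Points and locations.}
The points $P$ and the possible centers lie in a metric space with distance $d$. The connection cost of an assignment $\phi$ is $\sum_{j}d(j,\phi(j))^p$. Here $p=1$ for $k$-median and facility location, and $p=2$ for $k$-means. Fractional assignments are charged proportionally.

If we reassign masses $\mu_i$ to centers at distances $\Delta_i$ from their old centers, we call $\sum_i\mu_i\Delta_i^p$ the \emph{movement cost}. The new connection cost is at most twice the sum of the old one and the movement cost. Moving every cluster of $\phi$ to the nearest member of a set $S$ has movement cost at most $2(\cost(\phi)+\cost(S))$, because $d(\phi(j),S)\le d(\phi(j),j)+d(j,S)$.

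\paragraph*{Colors and fairness.}
There are $g$ colors, and $0<\ell_h\le u_h\le1$. We describe a cluster by its vector $x\in\mathbb R^g_{\ge0}$ of color masses and write $|x|=\sum_hx_h$. The $2g$ \emph{constraints} have the form
\[
\sigma x_h\le a|x|,\qquad (\sigma,a)=(+1,u_h)\ \text{ or }\ (\sigma,a)=(-1,-\ell_h).
\]
The cluster is $\eps$-fair if $\sigma x_h\le(a+\eps|a|)|x|$ for all constraints. Unions of $\eps$-fair clusters are $\eps$-fair. We assume that $P$ is fair, since otherwise there is no fair clustering.

Let $m:=1/\min_hu_h$. A nonempty fair cluster contains every color, so it has at least $m$ points. Since $\sum_h\ell_h\le1$, we also have
\begin{equation}\label{eq:kappa}
|a|\ge\frac1{\kappa m}\ \text{ for every constraint},\qquad g\le\kappa m .
\end{equation}

\paragraph*{Rounding.}
We use the flow rounding of Bercea et al.

\begin{lemma}[\cite{BGK19}]\label{lem:round}
A fractional assignment to fixed centers can be turned into an integral one in polynomial time, using only pairs in its support and without increasing the cost. At every center, the mass of every color and the total mass are rounded up or down to an adjacent integer.
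\end{lemma}

\section{Black-box approximation algorithm for $\eps$-fair clustering}\label{sec:main}

We may assume $\eps\le1/10$, and it suffices to compute an $O(\eps)$-fair clustering, where $O(\cdot)$ hides absolute constants. We write $A\lesssim A'$ for $A\le\poly(\kappa/\eps)A'$. We construct a clustering of cost $\lesssim\OPT$ with arbitrarily many centers. Moving its clusters to $S$ then proves Theorem~\ref{thm:main}. The parameters are
\[
B:=\frac{\kappa m}{\eps},\qquad K:=\frac{4\kappa}{\eps},\qquad \eta:=\frac{\eps}{200\kappa K},\qquad \delta:=\frac{\eta}{16K^2}.
\]

\subsection{Step 1: An LP with integer quotas}

\paragraph*{Sites.}
Let $r_j$ be the smallest radius around $j\in P$ that contains at least $m/2$ points. Suppose that $j$ lies in an optimal cluster with center $o$ and average cost $A$ per point. Half of this cluster is within distance $(2A)^{1/p}$ of $o$, so $r_j\le d(j,o)+(2A)^{1/p}$. Hence $\sum_jr_j^p=O(\OPT)$.

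Scan the points by increasing $r_j$, and make $j$ a \emph{site} if all earlier sites are at distance more than $2r_j$. Let $V$ be the set of sites, and relocate every point to its nearest site. Point $j$ moves by at most $2r_j$. Every site $v$ receives all points within distance $r_v$, so it receives at least $m/2$ points.

From now on we work with the relocated points. This changes the cost of an assignment by at most a constant factor and an additive $O(\OPT)$. Moving the optimal clusters to $V$ shows that there is a fair assignment to $V$ of cost $O(\OPT)$. For $U\subseteq V$, let $n_U$ be the number of points in $U$, and let $b_h(U)$ be the number of those with color $h$.

\paragraph*{The hierarchy.}
Run Kruskal's algorithm on $V$. Let $\cH$ consist of the sets $U$ with $n_U<2B$ that occur as a component, including singletons. The members of $\cH$ form binary trees, whose roots we call \emph{tops}. A site that is in no member is \emph{heavy}. Every member has fewer than $K$ sites, so every site is in fewer than $K$ members.

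Let $w_U:=d(U,V\setminus U)$ be the length of the edge by which $U$ is merged. The two children of a member $N$ have the same value of $w$, which we denote by $w_N^-$. Then
\begin{equation}\label{eq:diam}
\diam(N)\le Kw_N^-\le Kw_N .
\end{equation}
If $|P|\ge2B$, let $\alpha(v)$ be the smallest radius around $v$ that contains at least $2B$ points. Heavy sites have $\alpha(v)=0$. For a site $v$ in a top $T$ we have
\begin{equation}\label{eq:alpha}
\alpha(v)\le Kw_T .
\end{equation}
Indeed, the component into which $T$ is merged has at least $2B$ points and is connected by edges of length at most $w_T$, and any $\lceil K\rceil$ sites contain at least $2B$ points. If $|P|<2B$, then $V$ is the only top, and we omit all terms that involve $w_V$.

\paragraph*{Quotas.}
For every constraint, fix a multiple $a'$ of $\eps/(\kappa m)$ in $[a+2\eps|a|,\,a+3\eps|a|]$. It exists by~\eqref{eq:kappa}, and it has the sign of $a$. The \emph{quota} of the constraint is
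\[
q(U):=\begin{cases}\lfloor a'n_U\rfloor&\text{if }m\ge2/\eps,\\ \min\{\lfloor a'n_U\rfloor,\ \sigma b_h(U)\}&\text{if }m<2/\eps.\end{cases}
\]
Quotas are integral and superadditive on disjoint sets.

A constraint is \emph{critical} if $|a|m\le2/\eps$. Two critical constraints have the same \emph{type} if they have the same quota function. There are $O(\kappa/\eps^2)$ types. For $m\ge2/\eps$ this follows by counting the values of $a'$. For $m<2/\eps$, all constraints are critical, and there are only $2g\le4\kappa/\eps$ of them.

\paragraph*{The LP.}
The variable $f_h(u,v)\ge0$ is the mass of color $h$ at site $u$ that is assigned to site $v$. Let $x_h(U)$ be the mass of color $h$ assigned to sites in $U$, and put
\[
t_U:=\frac{2}{\eps m}\sum_h\ \sum_{(u,v):\,|\{u,v\}\cap U|=1,\ u\ne v}f_h(u,v).
\]
So $\eps mt_U/2$ is the mass that enters or leaves $U$. We minimize $\sum f_h(u,v)\,d(u,v)^p$ subject to the following conditions. All points are assigned, the vector $x(v)$ is fair for every site $v$, and
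\begin{equation}\label{eq:cut}
\sigma x_h(U)\le q(U)+2t_U\qquad\text{for all }U\in\cH\text{ and all critical constraints}.
\end{equation}

\begin{lemma}\label{lem:lp}
Every integral fair assignment to $V$ satisfies~\eqref{eq:cut}. In every LP solution, $t_U\le1$ implies $\sigma x_h(U)\le q(U)$ for all noncritical constraints.
\end{lemma}

\begin{proof}
Fairness gives $\sigma x_h(U)\le a|x(U)|\le an_U+|a|\eps mt_U/2$. If $t_U\le1$, this is at most $a'n_U-\eps|a|n_U$, because $n_U\ge m/2$. For a noncritical constraint we have $\eps|a|n_U>1$, which proves the second claim.

Now let the assignment be integral and the constraint critical. If $t_U\le1$, integrality gives $\sigma x_h(U)\le\lfloor a'n_U\rfloor$. If in addition $m<2/\eps$, less than one point enters or leaves $U$, so $x_h(U)=b_h(U)$. If $t_U>1$, then $\sigma x_h(U)\le an_U+t_U\le\lfloor a'n_U\rfloor+2t_U$. If in addition $m<2/\eps$, then also $\sigma x_h(U)\le\sigma b_h(U)+t_U$.
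\end{proof}

Fix an optimal LP solution. Its cost is $O(\OPT)$. Mass that enters or leaves $U$ travels at least $w_U$, and each pair $(u,v)$ is separated by fewer than $2K$ members. Therefore
\begin{equation}\label{eq:budget}
\sum_{U\in\cH}t_U\,m\,w_U^p\lesssim\OPT .
\end{equation}

\subsection{Step 2: Merging the unstable sets}

We first describe how to enlarge clusters. This procedure is used twice.

\begin{lemma}\label{lem:fill}
Let $|P|\ge2B$. Consider a fractional assignment to $V$ of cost $C$ and a set $A\subseteq V$ of marked sites. We can move whole clusters, at movement cost $O(C+B\sum_{v\in A}\alpha(v)^p)$, so that the cluster of every marked site becomes part of a cluster of mass at least $B$. An unmarked cluster of mass at most $4B$ is either left untouched or moved into such a cluster at a marked site.
\end{lemma}

\begin{proof}
Let $\rho(v)$ be the smallest radius around $v$ within which the clusters have total mass at least $B$. The function $\rho$ is $1$-Lipschitz. Scan $A$ by increasing $\rho$, and select $v$ if all earlier selected sites are at distance more than $2\rho(v)$.

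For a selected site $c$, choose a minimal family of clusters within distance $\rho(c)$ that has mass at least $B$. These families are disjoint. If the family is a single cluster of mass more than $4B$, leave it in place. Otherwise its mass is at most $4B$, and we move it to $c$. Every remaining marked cluster $v$ joins the family of a selected site $c$ with $d(v,c)\le2\rho(v)$ and $\rho(c)\le\rho(v)$. The movement cost is
\[
O\Bigl(\sum_{c\text{ selected}}B\rho(c)^p+\sum_{v\in A}|x(v)|\rho(v)^p\Bigr).
\]
Since $\rho(v)>0$ implies $|x(v)|<B$, the terms with $\rho(v)\le4\alpha(v)$ are within the claimed bound.

Call the other marked sites \emph{far}. Choose a maximal set $A'$ of far sites $v'$ whose balls of radius $\alpha(v')$ contain disjoint sets of points. Of the at least $2B$ points in such a ball, a mass of at least $B$ is assigned to sites at distance at least $\rho(v')$ from $v'$. This mass travels at least $3\rho(v')/4$. Hence $\sum_{v'\in A'}B\rho(v')^p=O(C)$.

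Charge every far site $v$ to some $v'\in A'$ whose ball meets its own. Then $d(v,v')<(\rho(v)+\rho(v'))/4$. It follows that $\frac35<\rho(v)/\rho(v')<\frac53$ and $d(v,v')<\frac23\rho(v')$. So the clusters charged to $v'$ have total mass less than $B$. Any two of their sites are at distance less than $\frac43$ times the larger of their $\rho$-values, so at most one of them is selected. The total charge to $v'$ is thus $O(B\rho(v')^p)$.
\end{proof}

Call $U\in\cH$ \emph{stable} if $t_U\le\delta$. To \emph{collapse} a set means to move all its clusters to one of its sites. If collapsed sets are nested, only the maximal ones matter. We proceed as follows.
\begin{enumerate}
\item Collapse the parent of every unstable member that is not a top.
\item Collapse every unstable top and mark its site. Mark all heavy sites.
\item Apply Lemma~\ref{lem:fill}. (If $|P|<2B$, nothing is marked.)
\item If a cluster of a stable top $T$ was moved in operation~3, move the untouched clusters of $T$ to the same place, and discard the tree of $T$.
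\end{enumerate}

A member $N$ carries mass at most $2B+\eps mt_N/2$. By \eqref{eq:diam}, \eqref{eq:alpha} and~\eqref{eq:budget}, the first three operations have movement cost $\lesssim\OPT$.

In the tree of a stable top, call a member \emph{active} if it is not a proper subset of a collapsed set. The active members are stable and form a binary tree. Each \emph{leaf} of this tree carries one cluster, of mass between $m/4$ and $4B$. A leaf cluster that was moved in operation~3 therefore went to a marked site outside its top $T$, and so it travelled at least $w_T$. This pays for operation~4 up to a factor $\poly(\kappa/\eps)$.

We now have a fair fractional assignment of cost $\lesssim\OPT$. Each of its clusters is either a leaf of a remaining tree or a \emph{big} cluster, which has mass at least $B$. For the active members $U$ of the remaining trees, $x(U)$ and $t_U$ are unchanged. We identify every cluster with its site and denote the set of clusters by $W$.

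\subsection{Step 3: Parking the excess at facilities}

Fix a color $h$, and let $q^+$ and $q^-$ be the quotas of its two constraints. For an active set $U$, put
\[
I_h(U):=[-q^-(U),\,q^+(U)].
\]
By \eqref{eq:cut} and Lemma~\ref{lem:lp}, $x_h(U)$ violates each endpoint by at most $2t_U\le2\delta$. The endpoints are integers, so the interval is nonempty. Its lower endpoint is at least $1$.

Collapsing a set creates room. For an inner active node $N$ with children $U,U'$, the \emph{gain} of a quota $q$ is the integer $q(N)-q(U)-q(U')\ge0$. Put $s_N:=2t_U+2t_{U'}$. For every active set $U$, fix a leaf $Q(U)\subseteq U$. We define two kinds of \emph{facilities}.
\begin{itemize}
\item Every inner active node $N$ is a facility located at $Q(N)$. Its weight is $y_N:=\sum_{N'\supseteq N}s_{N'}$, where $N'$ ranges over inner active nodes. Its price is $\pi_N:=m(w_N^-)^p$. It is \emph{useful} for the critical constraints whose quota has positive gain at $N$.
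\item Every remaining top $T\ne V$ has an additional \emph{top facility} located at $Q(T)$. Its weight is $2t_T$ and its price is $mw_T^p$. It is useful for all critical constraints.
\end{itemize}
Usefulness depends only on the type, and no facility is useful for a noncritical constraint. A tree has at most $K$ facilities, and their total weight is at most $4K^2\delta+2\delta<\eta$. Since $w^-$ increases towards the top, \eqref{eq:budget} gives
\begin{equation}\label{eq:price}
\sum_Fy_F\pi_F\lesssim\OPT .
\end{equation}

Below, the cost of a flow between clusters is the sum, over its arcs, of the amount times $d^p$.

\begin{lemma}\label{lem:park}
For every color $h$ there is a flow between leaves of the same tree with the following properties.
\begin{enumerate}
\item Its arc values sum to at most $\eta/2$ in every tree, and its cost, summed over all colors, is $\lesssim\OPT$.
\item After applying it, the mass of color $h$ at a leaf $Q$ is $z_Q+\sum_{F\text{ at }Q}z_F$, where $z_Q\in I_h(Q)$ and $|z_F|\le y_F$.
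\item If $z_F\neq0$, then $F$ is useful for the constraint of $h$ that has the sign of $z_F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Give a leaf $Q$ the range $I_h(Q)$. Give an inner node the range $[-\gamma^-,\gamma^+]$, where $\gamma^\pm$ are the gains of $q^\pm$ at this node. The ranges in the subtree of $U$ add up to $I_h(U)$.

Let $\bar x(U)$ be the point of $I_h(U)$ closest to $x_h(U)$, and put $e_U:=x_h(U)-\bar x(U)$. Then $|e_U|\le2t_U$. We work bottom-up and maintain the following invariant. The $z$-values in the subtree of $U$ lie in their ranges and sum to $\bar x(U)$, and the signed residue $e_U$ is held at $Q(U)$.

Consider a node $N$ with children $U,U'$, and start with $z_N=0$. The current sum $\bar x(U)+\bar x(U')$ lies in $I_h(N)$, so $\bar x(N)$ lies between this sum and $x_h(N)$. The sum must therefore change by an amount between $0$ and $e_U+e_{U'}$. Move both residues to $Q(N)$, and distribute this amount from there over the subtree, in one direction and within the ranges. This uses a flow of total value at most $2s_N$ on arcs of length at most $Kw_N^-$, and it changes each $z$-value by at most $s_N$. At a top $T$, the residue $e_T$ becomes the value of the top facility. If $T=V$, the residue is zero.

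The total flow in a tree is at most $8K\delta\le\eta/2$. The cost bound follows from $g\le\kappa m$ and~\eqref{eq:budget}. For critical constraints, property~3 follows from the ranges. If the constraint with sign $\sigma$ is noncritical, then $\sigma e_U\le0$ for all $U$ by Lemma~\ref{lem:lp}, so no change has sign $\sigma$.
\end{proof}

\subsection{Step 4: Opening facilities}

Let $D$ be the shortest-path metric on $W$ for the edge lengths $d^p$. For $p=1$ this is $d$. For $p=2$, it reflects that mass can be passed along a chain of clusters, each of which hands on some of its own mass. We have to ensure that no cluster is asked to hand on too much.

Fix a type, and consider only the facilities that are useful for it. If their total weight is less than $\eta$, we open none of them. Otherwise, let $R(z)$ be the smallest radius such that the facilities within $D$-distance $R(z)$ of $z$ have weight at least $\eta$. The function $R$ is $1$-Lipschitz. It is positive, because the weight at a single location is less than $\eta$.

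\begin{lemma}\label{lem:open}
We can open some of these facilities, and map each facility $F$ of positive weight to an opened one $o(F)$, with the following properties.
\begin{enumerate}
\item The total price of the opened facilities is at most $\frac1\eta\sum_Fy_F\pi_F$.
\item The total weight mapped to any opened facility is less than $4\eta$.
\item There are unit flows from $F$ to $o(F)$ of cost at most $72R(F)$. If each of them is scaled by $y_F$, then at most $18\eta$ passes through any cluster as an intermediate node.
\end{enumerate}
\end{lemma}

\begin{proof}
Scan the facility locations by increasing $R$. Select $z$ as a root if all earlier roots are at $D$-distance more than $2R(z)$. Grow a shortest-path forest on $W$ from the roots, and let $\depth(z)$ be the $D$-distance from $z$ to its root. The tree of a root $c$ contains the ball of radius $R(c)$ around $c$.

A facility $F$ in this tree has $\depth(F)\le2R(F)$, and hence $R(c)\le3R(F)$. Its \emph{scale} $\lambda(F)$ is the smallest power of two that is at least $\max\{\depth(F),R(c)\}$. Thus $\lambda(F)\le6R(F)$, and the smallest scale in the tree has weight at least $\eta$.

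Treat each tree separately. For every scale, list its facilities in depth-first order. Cut the list into \emph{batches} of weight in $[\eta,2\eta)$ and a remainder of weight less than $\eta$. Each batch opens its cheapest facility and is mapped to it.

Next, concatenate the remainders by increasing scale, and cut this list in the same way. Again each batch opens its cheapest facility. Map the first piece of this list to the facility of an earlier batch of the smallest scale. Map every later piece to the facility opened in the preceding piece. Properties 1 and 2 follow, and $\lambda(o(F))\le\lambda(F)$ for all $F$.

Consider the tree path from $F$ to $o(F)$. All its nodes have depth at most $\lambda:=\lambda(F)$. For any edge and any scale, the facilities of this scale whose paths use the edge have weight less than $5\eta$. This is because at most two depth-first batches have members on both sides of the edge, and there is one remainder.

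We thin out the path at random. Put $\theta(z):=\sqrt{\depth(z)/\lambda}$. Keep the two ends, and drop the highest node if it is not an end. Represent the other interior nodes, in order, by consecutive half-open intervals of lengths $\theta(z)$ on the real line. Keep those whose interval meets a uniformly shifted copy of $\mathbb Z$. Each is kept with probability $\theta(z)$, and the intervals of a run of dropped nodes have total length at most $1$. The unit flow is the average of the thinned paths.

Every interior node that may be kept uses the edge to its parent. So the scaled flow through $z$ is at most
\[
\sum_{\lambda\ge\depth(z)}5\eta\sqrt{\depth(z)/\lambda}\ \le\ 18\eta ,
\]
where $\lambda$ ranges over powers of two.

For $p=1$, a thinned path costs at most $2\lambda$. For $p=2$, let $d_e$ be the distance between the ends of an edge $e$, and let $\theta_e$ be the $\theta$-value of its lower end. A node is the lower end of at most one edge of the path, and the highest node of none. Hence $\sum\theta_e\le3$ over the edges between two consecutive kept nodes. By Cauchy--Schwarz, the squared distance between these two nodes is at most $3\sum d_e^2/\theta_e$. The whole thinned path therefore costs at most
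\[
3\sum_e\frac{d_e^2}{\theta_e}\ \le\ 6\int_0^\lambda\sqrt{\lambda/s}\,ds\ =\ 12\lambda\ \le\ 72R(F).
\]
The randomness only serves to prove existence. Flows with property~3 can be computed by linear programming.
\end{proof}

We apply the lemma to every type. By~\eqref{eq:price} and the bound on the number of types, the total price of all opened facilities is $\lesssim\OPT$.

\subsection{Step 5: Paying for the way to an open facility}

We would like to send the parked amount $z_F$ to $o(F)$. However, $\sum_F|z_F|R(F)$ can be much larger than $\OPT$. The next lemma shows that a rerouting removes this problem.

Consider a network with a distinguished node, the \emph{hub}. Arcs that are not incident to the hub are \emph{ordinary}. They have bounds $[0,\infty)$ and nonnegative lengths. Let $D$ be the shortest-path distance along ordinary arcs, ignoring directions, and let $\len(f)$ be the sum of flow times length over the ordinary arcs.

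Arcs at the hub have finite integer bounds. Some of them are \emph{special} and have bounds $[0,1]$. A special arc $e$ has sign $+$ if it enters the hub, and sign $-$ otherwise. Its other end is $z_e$. We are given positive $1$-Lipschitz functions $R_+$ and $R_-$ on the other nodes. For a special arc $e$ of sign $\sigma$, put $R_e:=R_\sigma(z_e)$.

\begin{lemma}\label{lem:rare}
Let $f$ be a feasible circulation. Suppose that for every node $z$ and every sign $\sigma$, the special arcs $e$ of sign $\sigma$ with $D(z,z_e)<R_\sigma(z)$ carry total flow at most $1/8$. Then there is a feasible circulation $f'$ with $f'\le2f$ on ordinary arcs, $f'\le f$ on special arcs, and
\[
\Phi(f'):=\sum_{e\text{ special}}f'_eR_e\ \le\ 24\len(f).
\]
\end{lemma}

\begin{proof}
Let $Z$ minimize $\Phi$ among the feasible circulations that satisfy the first two conditions. Since the bounds are integral, there is a random integral feasible circulation $X$ with $\E X=f$.

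Decompose $Z-X$ into weighted simple cycles that increase only arcs with $Z>X$ and decrease only arcs with $Z<X$. A cycle uses at most two hub arcs, and if it decreases a special arc $e$, then $X_e=1$. The length of a cycle is the total length of its ordinary arcs. Call a cycle \emph{short} if it increases no special arc, and it decreases some special arc $e$ and has length less than $R_e/2$. Let $X'$ be $X$ plus all short cycles. On every arc, $X'$ lies between $X$ and $Z$, so $X'$ is feasible.

Call a node $z$ \emph{hit} if $D(z,z_e)<R_e/2$ for a special arc $e$ with $X_e=1$. If $\sigma$ is the sign of $e$, then $R_\sigma(z)>R_e/2>D(z,z_e)$. By the hypothesis, each node is hit with probability at most $1/4$.

All nodes of a short cycle, except for the hub, are hit. So an ordinary arc $i$ satisfies $X'_i\le X_i+Z_i\cdot\mathbf 1[\text{the tail of }i\text{ is hit}]$. This gives $\E X'_i\le f_i+2f_i/4\le2f_i$. On special arcs we have $X'\le X$. Thus $\E X'$ is a candidate in the definition of $Z$, and $\Phi(Z)\le\E\,\Phi(X')$.

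If $X_e=0$ for a special arc $e$, then $X'_e=0$. If $X_e=1$, then $X'_e$ equals $Z_e$ plus the weight of the cycles that decrease $e$ and are not short. We bound the three resulting contributions to $\Phi(X')$.
\begin{itemize}
\item \emph{Cycles of length at least $R_e/2$.} A cycle decreases at most two special arcs. So these cycles contribute at most $4\len(|Z-X|)\le4\len(Z)+4\len(X)$, which is at most $12\len(f)$ in expectation.
\item \emph{Cycles of length less than $R_e/2$ that increase a special arc $e'$.} Conservation at the hub shows that $e'$ has the sign of $e$. Hence $R_e\le2R_{e'}$. Moreover, $z_{e'}$ is hit and $X_{e'}=0$. The cycles that increase $e'$ have total weight $Z_{e'}$, so they contribute at most $2Z_{e'}R_{e'}$.
\item \emph{The terms $Z_eR_e$ with $X_e=1$.} Here $z_e$ is hit.
\end{itemize}
The last two contributions concern disjoint sets of arcs. Together they are at most $\sum_e2Z_eR_e\mathbf 1[z_e\text{ is hit}]$, whose expectation is at most $\Phi(Z)/2$. We conclude that $\Phi(Z)\le12\len(f)+\Phi(Z)/2$, and we take $f':=Z$.
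\end{proof}

For a color $h$, we build the following network. Its nodes are the hub, the clusters, and one supply node for every site. Its arcs are:
\begin{itemize}
\item from the hub to the supply node of $u$, with both bounds equal to $b_h(u)$;
\item from the supply node of $u$ to every cluster $Q$, of length $2d(u,Q)^p$;
\item between any two clusters $Q,Q'$, of length $d(Q,Q')^p$;
\item from every cluster $Q$ to the hub, with bounds $I_h(Q)$ if $Q$ is a leaf, and with bounds $[\lfloor x_h(Q)\rfloor,\lceil x_h(Q)\rceil]$ if $Q$ is big;
\item for every facility $F$ with $z_F\ne0$, a special arc at its location, with the sign of $z_F$.
\end{itemize}
The factor $2$ ensures that the supply nodes create no shortcuts. So on $W$, the distance $D$ agrees with that of Step~4.

The assignment of Step~2, the flow of Lemma~\ref{lem:park} and the $z$-values form a feasible circulation $f$, in which the special arc of $F$ carries $|z_F|\le y_F$. The values $\len(f)$ sum to $\lesssim\OPT$ over all colors.

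Let $R_\sigma$ be the function $R$ from Step~4 for the type of the constraint $(h,\sigma)$, defined by the same formula at the supply nodes. The hypothesis of Lemma~\ref{lem:rare} holds because $\eta\le1/8$. If the useful facilities for $(h,\sigma)$ have total weight less than $\eta$, then the hypothesis holds for every constant function $R_\sigma$. Letting the constant tend to infinity, compactness yields a circulation $f'$ that uses no special arc of sign $\sigma$. In all cases we find $f'$ by linear programming.

\subsection{Step 6: Assembling and rounding the solution}

For every color, the flow $f'$ on the arcs from supply nodes to clusters defines a new fractional assignment. Its cost is at most twice that of Step~2. We then apply a \emph{transfer flow} between the clusters, which has two parts. The first part is $f'$ on the arcs between clusters. The second part sends the amount on the special arc of each facility $F$ along the unit flow of Lemma~\ref{lem:open}. It goes from $F$ to $o(F)$ for sign $+$, and in the opposite direction for sign $-$. By Lemmas~\ref{lem:park}, \ref{lem:open} and~\ref{lem:rare}, the transfer flows have total cost $\lesssim\OPT$.

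We check that the transfers can be carried out. For one color, the transfer flow that enters a cluster, and likewise the flow that leaves it, consists of at most
\begin{itemize}
\item $\eta$ from the first part,
\item $36\eta$ that passes through,
\item $\eta$ for the facilities located there, and
\item $8K\eta$ for the opened facilities located there.
\end{itemize}
The total is at most $10K\eta=\eps/(20\kappa)$. On the other hand, every cluster sends at least $1$ along its nonspecial arc to the hub. For big clusters, this holds because $\ell_hB\ge1/\eps$. So the cluster receives at least $1-2\eta\ge1/2$ from the supply nodes. Every cluster can thus cover its outgoing transfers from this mass. No mass moves twice, and the movement cost equals the cost of the transfer flow.

After the transfers, the mass of color $h$ at a cluster is the flow on its nonspecial hub arc, plus one signed term for each constraint $(h,\sigma)$ and each facility that is located there and opened for this constraint. The term has sign $\sigma$ and absolute value at most $4\eta$.

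We also control the total mass of a leaf $Q$. The mass that enters or leaves $Q$ under the new assignment is at most twice the old amount, so at most $\delta\eps m$. The transfers change the mass by at most $g\eps/(20\kappa)\le\eps m/20$. Since $n_Q\ge m/2$,
\begin{equation}\label{eq:size}
\text{the mass of }Q\text{ lies in }[(1-\eps)n_Q,\,(1+\eps)n_Q].
\end{equation}

Now collapse every opened inner node. If a top facility is opened, collapse its top and mark it. By~\eqref{eq:diam}, the movement cost is $\lesssim$ the total price, and hence $\lesssim\OPT$.

\begin{lemma}\label{lem:fair}
Every cluster is now $O(\eps)$-fair. If it is an unmarked active set $U$, then it satisfies $\sigma x_h(U)\le q(U)$ for all constraints.
\end{lemma}

\begin{proof}
We use the following observation. If $\sigma x_h\le(a+O(\eps)|a|)n$ for all constraints and $|x|$ is within $2\eps n$ of $n$, then $x$ is $O(\eps)$-fair.

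A big cluster was fair and had mass $n\ge B$. The mass of each color changed by at most $1$, and the total mass by at most $g$. By~\eqref{eq:kappa} we have $1\le\eps|a|n$ and $g\le\eps n$, so the observation applies.

Let $U$ be an unmarked active set that forms a cluster, and fix a constraint. The hub arcs of the leaves in $U$ contribute at most the sum of their quotas to $\sigma x_h(U)$. Every facility that is located in $U$ and opened for this constraint adds at most $4\eta\le1$. Such a facility is an inner node contained in $U$, and its gain is at least $1$. The quotas of the leaves and the gains of all inner nodes in $U$ add up to $q(U)$. Hence $\sigma x_h(U)\le q(U)\le(a+3\eps|a|)n_U$.

For a marked top $U$, the top facility adds a further $4\eta\le\eps/(2\kappa)\le\eps|a|n_U$. In both cases, \eqref{eq:size} and the observation with $n=n_U$ complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
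Apply Lemma~\ref{lem:fill} to the marked tops, if there are any. By~\eqref{eq:alpha}, the term $B\alpha(v)^p$ of a marked top is $\lesssim$ its price. So the cost remains $\lesssim\OPT$. All clusters remain $O(\eps)$-fair, and each of them either has mass at least $(1-\eps)B$ or is an unmarked active set.

Round the assignment by Lemma~\ref{lem:round}. For a cluster $x$ of mass at least $(1-\eps)B$, a change by $1$ is at most $2\eps|a||x|$ for every constraint. So this cluster stays $O(\eps)$-fair.

An unmarked active set $U$ still satisfies its quotas, because they are integers. If $m\ge2/\eps$, then $1\le\eps n_U$, so its size is within $2\eps n_U$ of $n_U$. If $m<2/\eps$, the two quotas of every color $h$ force $x_h(U)=b_h(U)$, so its size is exactly $n_U$. In both cases it is $O(\eps)$-fair, by the observation in the proof of Lemma~\ref{lem:fair}.

Finally, move every cluster to its nearest center in $S$. This preserves $O(\eps)$-fairness and gives cost $\lesssim\OPT+\cost(S)$. Every step is a greedy procedure, a linear program or a flow computation of polynomial size. Rescaling $\eps$ proves the theorem.
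\end{proof}

\section{$\eps$-fair $k$-center and $k$-supplier}\label{sec:center}

For the radius objectives, isolated sets of points are exactly fair, and no facilities are needed.

\begin{proof}[Proof of Theorem~\ref{thm:center}]
We try all distances as the optimal radius $\tau$, and keep the smallest one for which the construction succeeds. Put $s:=\lceil1/\eps\rceil$, and join two points by an edge if their distance is at most $2\tau$. For the correct $\tau$, the optimal clusters are cliques. So every component is a union of optimal clusters and is fair. A component whose diameter is at most $4s$ edges becomes a single cluster.

In every other component, choose a maximal set $N$ of points that are pairwise more than $4s$ edges apart. Each $c\in N$ starts a shortest path $v_0,\dots,v_{2s}$. The points $v_0,v_2,\dots,v_{2s-2}$ are pairwise nonadjacent, so they lie in $s$ different optimal clusters. These clusters are within $2s-1$ edges of $c$, so different members of $N$ obtain different clusters. Every other optimal cluster is within $4s+1$ edges of some member of $N$.

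Hence there is a fair assignment to $N$, within $4s+1$ edges, in which every member of $N$ receives at least $s$ points of every color. We find a fractional assignment with these properties by linear programming and round it by Lemma~\ref{lem:round}. Every color mass and every total mass changes by a factor in $[1-\eps,1+\eps]$. So the clusters are $O(\eps)$-fair, and their radius is at most $(8s+2)\tau$.

Finally, move every cluster to the nearest center of an unconstrained $3$-approximation~\cite{HS86}. This adds at most $3$ times the optimum to the radius. Rescaling $\eps$ completes the proof.
\end{proof}

\section{NP-hardness for small $\eps$}\label{sec:hard}

We reduce from \textsc{3-Partition}. The input consists of positive integers $e_1,\dots,e_{3r}\le E$ with sum $rE$. The question is whether they can be split into $r$ triples of sum $E$ each. This is NP-hard even if $E$ is polynomial in $r$~\cite{GJ79}. In our reduction, rare colors prescribe the cluster sizes.

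Let $\Lambda\ge100rE$ be a multiple of $3$, and put $N:=20\Lambda^2$. There are $k=3r$ sites, arranged in $r$ triples. The distance is $1$ within a triple and $\Lambda$ between triples. Every site holds $N+\Lambda E/3$ points.

For each $i\in\{0,\dots,E\}$ there is a rare color with $u_i:=10/(N+\Lambda i)$. It has $27r+|\{j:e_j\ge i\}|$ points, placed arbitrarily. There are at most $60rE$ rare points in total. All other points have a filler color with upper bound $1$. Every lower bound is $0.8$ times the corresponding upper bound. We set $\eps:=1/(1000r\Lambda)$.

\begin{lemma}\label{lem:yes}
If the numbers can be split, there is a fair clustering of cost at most $121rE\Lambda$.
\end{lemma}

\begin{proof}
Place the numbers on the sites according to the split. The cluster for $e_j$ gets $N+\Lambda e_j$ points. It contains $10$ points of rare color $i$ if $e_j\ge i$, and $9$ points otherwise. Since $\Lambda E\le N/9$, all bounds hold.

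To obtain these clusters, first swap the rare points into place against filler points. This costs at most $120rE\Lambda$. Then move at most $\Lambda E$ filler points within each triple.
\end{proof}

\begin{lemma}\label{lem:no}
If there is an $\eps$-fair clustering of cost less than $\Lambda^2/2$, the numbers can be split.
\end{lemma}

\begin{proof}
We may assume that there is one cluster per site. Fewer than $\Lambda^2/2$ points leave their site, so every cluster has at most $1.05N$ points. It thus contains at most $10$ points of each rare color.

Consequently, at least $|\{j:e_j\ge i\}|$ clusters contain $10$ points of color $i$. Each of them has size at least
\[
\frac{N+\Lambda i}{1+\eps}\ \ge\ N+\Lambda i-\frac{\Lambda}{25r}.
\]
By sorting, we can index the clusters so that their sizes satisfy $s_j\ge N+\Lambda e_j-\Lambda/(25r)$. Since $\sum_js_j=\sum_j(N+\Lambda e_j)$, it follows that $\sum_j|s_j-N-\Lambda e_j|<\Lambda/2$.

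Fewer than $\Lambda/2$ points leave their triple. So the total size of the clusters in a triple differs from $3N+\Lambda E$ by less than $\Lambda/2$. The three numbers $e_j$ of this triple therefore have a sum that differs from $E$ by less than $1$, and so it equals $E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Lemmas~\ref{lem:yes} and~\ref{lem:no} give a gap of $\Lambda/(242rE)$. We have $1/\eps=1000r\Lambda$ and $n=\Theta(r\Lambda^2)$. Choose $\Lambda$ as a sufficiently large polynomial in $rE$, depending on $\zeta$. The gap then exceeds both $(1/\eps)^{1-\zeta}$ and $n^{1/2-\zeta}$. Since fair clusterings are $\eps$-fair, both claims follow.
\end{proof}

\end{document}
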